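\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{Convergence and global summation of stochastic Taylor series for Volterra equations}
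\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuchiero, Hager, Pachschw\"oll and Pelizzari expanded solutions of nonlinear stochastic Volterra equations to finite order in the It\^o Volterra signature. We show that for analytic coefficients the infinite expansion, grouped by homogeneity, converges geometrically up to a positive stopping time. It suffices that the Gaussian process generated by the kernel is continuous near zero, and for Gaussian drivers with convolution kernels this is also necessary. If the coefficients are in addition Lipschitz, explicit universal weights sum the series almost surely and uniformly on any interval of continuity. Every subexponential rate of summation is attained, and no exponential rate is. For arbitrary square integrable kernels we prove sharp $L^p$ remainder estimates, which give exponentially accurate expansions of expectations.
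\end{abstract}

\maketitle

\section{Introduction}

A stochastic Taylor expansion approximates a function of the solution to a differential equation by a linear combination of iterated integrals of the noise \cite{KP}. Once such an expansion is available at every order, one wants to know whether the infinite series recovers the solution. We study this question for
\begin{equation}\label{eq:sve}
Y_t=\xi+\sum_{i=1}^m\int_0^tV_i(Y_s)\dd Z^{t,i}_s,\qquad 0\le t\le T,\qquad \xi\in\RR^k,
\end{equation}
where $Z^t$ is the integral of a possibly singular kernel $K(t,\cdot)$ against an It\^o process. The main theorem of Cuchiero, Hager, Pachschw\"oll and Pelizzari \cite[Theorem 3.5]{CHPP} is the finite order identity
\begin{equation}\label{eq:finite}
f(Y_t)=f(\xi)+\sum_{n=1}^N\sum_{\ba\in\Lambda^n}\bV^{\ba}(f)(\xi)\,\bZ^{\ba}_{0,t}+R^N(t).
\end{equation}
Here $\bZ$ is the It\^o Volterra signature, $\Lambda^n$ consists of words of length $n$ decorated with evaluation maps, and $R^N$ is an explicit sum of iterated integrals. For stochastic drivers, the limit $N\to\infty$ is taken in \cite{CHPP} only after passing to expectations, under a growth hypothesis which is checked there for fractional polynomial processes.

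The remainder in \eqref{eq:finite} does not tend to zero in general. Even for a Brownian motion $Y$ and $f(y)=1/(1+y^2)$, the partial sums diverge almost surely at every $t>0$ (Proposition~\ref{prop:length}). The right object is obtained by counting quadratic variation letters twice. Writing $|\ba|$ for the resulting weight, we set
\begin{equation}\label{eq:Fn}
F_0=f(\xi),\qquad F_n(t)=\sum_{|\ba|=n}\bV^{\ba}(f)(\xi)\,\bZ^{\ba}_{0,t},\quad n\ge1,
\end{equation}
and call $\sum_nF_n$ the \emph{stochastic Taylor series}.

Let us recall how convergence is obtained for $K\equiv\mathrm{Id}$. One multiplies the driver by a parameter $\eps$, so that $F_n$ becomes the $n$-th Taylor coefficient of $\eps\mapsto f(Y^\eps_t)$, and shows that for small $t$ this map is holomorphic in a disc of radius larger than one. This uses the regularity of the stochastic flow, or the continuity of the rough path solution map. Neither tool is available for the kernels considered here, whose solutions need not be semimartingales or H\"older continuous of any order. We instead regard the whole family $(Y^\eps)_\eps$ as the solution of one Volterra equation in a Hilbert space of holomorphic functions. All that is then required is a maximal inequality, and the majorizing measure theorem supplies it as soon as
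\begin{equation}\label{eq:Gintro}
G_t=\int_0^tK(t,s)\dd B_s\quad\text{has a continuous modification.}
\end{equation}

The series can only converge locally in time, as is already the case for ordinary differential equations. Nevertheless it determines the solution on all of $[0,T]$. We find explicit numbers $c_{N,n}\in[0,1]$, which do not depend on the kernel, the noise, $V$, $f$ or $T$, such that
\begin{equation}\label{eq:globalintro}
f(Y_t)=\lim_{N\to\infty}\sum_{n=0}^Nc_{N,n}F_n(t)\qquad\text{almost surely, uniformly on }[0,T].
\end{equation}
Our results are as follows.
\begin{itemize}
\item For $V$ and $f$ analytic near $\xi$, the remainders of all orders $N$ are bounded pathwise by a multiple of $\Theta_t^{N+1}$, for a single process $\Theta_t\to0$. The series therefore converges up to a positive stopping time (Theorem~\ref{thm:local}).
\item For analytic $f$ and analytic Lipschitz $V$, \eqref{eq:globalintro} holds with error $o(e^{-a_N})$ for any prescribed $a_N=o(N)$ (Theorem~\ref{thm:global}). No universal weights give an exponential rate (Proposition~\ref{prop:rate}).
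\item For Gaussian drivers with convolution kernels, \eqref{eq:Gintro} on some interval $[0,t_0]$ is necessary and sufficient for convergence. If it fails, an explicit equation has a series with radius of convergence zero, almost surely at every $t>0$ (Theorem~\ref{thm:iff}).
\item For bounded characteristics and arbitrary square integrable kernels, we find the sharp size of the $L^p$ remainder. For the fractional kernel of Hurst index $H$, the optimally truncated expected series has error $\exp(-ct^{-2H})$ (Theorem~\ref{thm:Lp}).
\end{itemize}

\subsection*{Related works and literature review}
For diffusions, remainder estimates and convergence up to a stopping time go back to Azencott \cite{Az} and Ben Arous \cite{BA}; see also \cite{Cas}, and \cite{IT} for the analyticity of stochastic flows. The complex scaling parameter comes from this line of work. It is used by Baudoin and Zhang \cite{BZ} for Young equations and by Feng and X.~Zhang \cite{FXZ} for geometric rough paths, and the local convergence in Theorem~\ref{thm:local} is the Volterra counterpart of their results. Majorant arguments for tree expansions, like the one behind Theorem~\ref{thm:Lp}, can be found in \cite{Gub}.

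For nonlinear stochastic Volterra equations, Feng and J.~Zhang \cite{FJZ} obtained finite order expansions and remainder estimates for regular kernels, and \cite{CHPP} treats singular ones. The associated algebra is also studied in \cite{AFT}. Convergent series are known for linear equations, in terms of the Volterra signature \cite{HHPT} or of the Brownian signature \cite{AGH,ABPR}. We know of no earlier almost sure convergence theorem for nonlinear equations with singular kernels. Formula \eqref{eq:globalintro} can also be read as an explicit version, for solutions of \eqref{eq:sve}, of the universality result \cite[Corollary 2.31]{CHPP}.

Several of our tools are classical. The maximal inequality combines the exponential bound of Pinelis \cite{Pin} with generic chaining \cite{Tal,Dir}; see \cite{CvW} for related estimates of stochastic integrals depending on a parameter. Cutting the driver into small slices is \'Emery's method \cite[Chapter V]{Pro}. Summing a power series outside its disc by a conformal substitution goes back to Euler and Lindel\"of \cite{Har}, and the logarithmic substitution is modelled on the one in \cite[Section 2.2]{Bar}. The last step in the proof of Theorem~\ref{thm:iff} is a stable convergence argument in the manner of Rootz\'en \cite{Roo}.

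\subsection{Notation}
We work on a filtered probability space satisfying the usual conditions, with a $d$-dimensional Brownian motion $B$, and write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. The letters $C,c$ denote positive constants that may change from line to line. A \emph{localizing sequence} is an increasing sequence of stopping times $S_n\le T$ with $\PP(S_n=T)\to1$. For a separable Hilbert space $E$, we let $\cS(E)$ be the space of adapted $E$-valued processes that are left-continuous on $(0,T]$ and satisfy $\|H\|_{\cS}:=\|\sup_{0<s\le T}|H_s|\|_2<\infty$. Stochastic integrals depending on parameters are taken in jointly measurable versions, and in continuous ones when these exist.

\section{It\^o Volterra signatures and admissible drivers}\label{sec:prelim}
This section recalls the expansion of \cite{CHPP} and collects the estimates for the driver. The proofs of the latter are in Appendix~\ref{app}.

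Let $K_1,K_2:[0,T]^2\to\RR^{m\times d}$ be measurable with $K_j(t,s)=0$ for $s\ge t$, and assume that
\[
\kappa_j(t):=\sup_{s\le t}\|K_j(s,\cdot)\|_{L^j[0,T]}<\infty,\qquad j=1,2.
\]
For predictable $b$ and $\nu$ with values in $\RR^d$ and $\RR^{d\times d}$, the \emph{driver} is
\[
Z^t_u=\int_0^uK_1(t,s)b_s\dd s+\int_0^uK_2(t,s)\nu_s\dd B_s,\qquad\text{and we put}\quad G_t=\int_0^tK_2(t,s)\dd B_s .
\]
Stopping the driver at $S$ means multiplying $(b,\nu)$ by $\one_{(0,S]}$. We always assume that
\begin{equation}\label{eq:mom}
\sup_{s\le T}\big(\|b_s\|_q+\|\nu_s\|_q\big)<\infty\qquad\text{for all }q<\infty
\end{equation}
holds after stopping along a localizing sequence. The Volterra semimartingales of \cite{CHPP} have $K_1=K_2$. As in \cite{CHPP}, we call $Z$ \emph{Gaussian} if $b$ is constant, $\nu=\mathrm{Id}$, and for each $i$ the $i$-th row of $K_1$ or of $K_2$ vanishes.

\subsection{Words, maps and weights}
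The alphabet consists of letters $i\in\{1,\dots,m\}$ of weight $|i|=1$ and letters $[i,j]$ of weight two. An index $\ba\in\Lambda^n$ is a word $i_1\cdots i_n$ together with numbers $\sigma_h(r)\in\{r+1,\dots,n+1\}$ for $r\le n$ and $h\le|i_r|$. Its weight is $|\ba|=\sum_r|i_r|$. With $\cZ^{\tau,i}=Z^{\tau,i}$, $\cZ^{(\tau,\tau'),[i,j]}=[Z^{\tau,i},Z^{\tau',j}]$ and $r_{n+1}=t$, the It\^o Volterra signature is
\[
\bZ^{\ba}_{0,t}=\int_{0<r_1<\dots<r_n<t}\dd\cZ^{r_{\sigma(1)},i_1}_{r_1}\cdots\dd\cZ^{r_{\sigma(n)},i_n}_{r_n}.
\]
With $\mathsf V_i^{p}=V_i^p$ and $\mathsf V_{[i,j]}^{p,q}=\frac12V_i^pV_j^q$, the coefficients are
\[
\bV^{\ba}(f)(x_1,\dots,x_{n+1})=\sum_{l_1,\dots,l_n}\Big(\prod_{r,h}\frac{\partial}{\partial x_{\sigma_h(r)}^{l_r^h}}\Big)\Big[\mathsf V_{i_1}^{l_1}(x_1)\cdots\mathsf V_{i_n}^{l_n}(x_n)f(x_{n+1})\Big],
\]
where $l_r$ ranges over $\{1,\dots,k\}^{|i_r|}$. We abbreviate $\bV^{\ba}(f)(\xi,\dots,\xi)$ to $\bV^{\ba}(f)(\xi)$. Thus the terms $F_n$ in \eqref{eq:Fn} depend on $V$ and $f$ only through their derivatives at $\xi$.

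\begin{theorem}[{\cite[Theorem 3.5]{CHPP}}]\label{thm:CHPP}
Assume \eqref{eq:mom}. Let $V_i\in C_b^\infty$, let $f$ be smooth with bounded derivatives of all positive orders, and let $Y$ solve \eqref{eq:sve}. Put $Y^\tau_u=\xi+\sum_i\int_0^uV_i(Y_s)\dd Z^{\tau,i}_s$. Then \eqref{eq:finite} holds with
\[
R^N(t)=\sum_{\ba\in\Lambda^{N+1}}\int_{0<r_1<\dots<r_{N+1}<t}\bV^{\ba}(f)\big(Y^{r_1}_{r_1},\dots,Y^{r_{N+1}}_{r_1},Y^t_{r_1}\big)\prod_{l=1}^{N+1}\dd\cZ^{r_{\sigma(l)},i_l}_{r_l}.
\]
\end{theorem}

The statement in \cite{CHPP} has $K_1=K_2$ and bounded $f$. Its proof iterates It\^o's formula along the semimartingales $u\mapsto Y_u^\tau$ and uses neither restriction.

Throughout, $Y^\eps$ denotes a solution of \eqref{eq:sve} with $V$ replaced by $\eps V$. This replacement multiplies $\bV^{\ba}(f)$ by $\eps^{|\ba|}$. By the inequalities of Burkholder--Davis--Gundy (BDG), Minkowski and H\"older, $\|\int_0^u\phi_s\dd\cZ_s\|_q\le C_q\sup_s\|\phi_s\|_{2q}$ for $q\ge2$, uniformly in the upper parameters. In the setting of Theorem~\ref{thm:CHPP} we therefore have
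\begin{equation}\label{eq:scaling}
\Big\|f(Y^\eps_t)-\sum_{n=0}^N\eps^nF_n(t)\Big\|_2\le C_N|\eps|^{N+1},\qquad|\eps|\le1,\quad N\ge0.
\end{equation}
This property characterizes the $F_n$, and it is all that we use from \cite{CHPP}.

\subsection{Admissible drivers}
\begin{definition}\label{def:adm}
The driver is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(G)] The coefficients $b,\nu$ are bounded after stopping along a localizing sequence, $t\mapsto K_1(t,\cdot)$ is continuous in $L^1$, and $G$ has a continuous modification.
\item[(H)] Condition \eqref{eq:mom} holds, and there is $\beta\in(0,1]$ with $\|Z^t-Z^{t'}\|_{\mathcal H^q}\le C_q|t-t'|^\beta$ for all $q\ge2$.
\end{itemize}
\end{definition}
Here $\|\cdot\|_{\mathcal H^q}$ is the $L^q$ norm of the total variation of the drift plus the square root of the quadratic variation. Condition (H) describes the class $\mathcal V^{\beta,\infty-}_{\mathbb F}$ of \cite{CHPP}. In (G), continuous $b,\nu$ are allowed, and the requirement on $K_1$ is automatic for convolution kernels.

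For a predictable $E^m$-valued process $H$ we write $I(H)_t=\sum_i\int_0^tH^i_s\dd Z^{t,i}_s$.

\begin{lemma}\label{lem:tail}
Assume (G) with bounded $b,\nu$, and put $g(t)=\kappa_1(t)+\EE\sup_{s\le t}|G_s|$. If $|H|\le1$, then $I(H)$ has a continuous modification and
\[
\PP\Big(\sup_{s\le t}|I(H)_s|>C\big(g(t)+x\kappa_2(t)\big)\Big)\le e^{-x^2},\qquad x\ge1,
\]
where $C$ depends only on $m$, $d$ and the bounds for $b,\nu$.
\end{lemma}

We call $Z$ \emph{sliceable} if for every $\epsilon>0$ there are stopping times $0=T_0\le\dots\le T_J=T$ with the following property. For all $E$, all $H\in\cS(E^m)$ and all $j$, the process $I(H\one_{(T_{j-1},T_j]})$ has a continuous modification, and its $\cS$-norm is at most $\epsilon\|H\|_{\cS}$.

\begin{proposition}\label{prop:slice}
An admissible driver is sliceable and satisfies \eqref{eq:mom} after stopping along a suitable localizing sequence.
\end{proposition}

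\begin{proposition}\label{prop:eq}
Let $Z$ be admissible or sliceable. Suppose that $\Psi(\cdot,u)\in\cS(E^m)$ for each $u\in E$, and that $\Psi$ is $L$-Lipschitz in $u$. Then $U=I(\Psi(\cdot,U))$ has a continuous adapted solution. Any continuous adapted process which solves this equation up to a stopping time agrees with $U$ up to that time. If $Z$ is sliceable, then
\begin{equation}\label{eq:apriori}
\|U\|_{\cS}\le C_L\|\Psi(\cdot,0)\|_{\cS},
\end{equation}
where $C_L$ depends only on $L$ and $Z$.
\end{proposition}

\section{Taylor series for Volterra equations}\label{sec:main}
From now on $E$ is the space of power series $u(z)=\sum_{n\ge0}u_nz^n$ with $u_n\in\CC^k$ and
\[
\|u\|_E^2=|u_0|^2+\sum_{n\ge1}n^2|u_n|^2=|u(0)|^2+\|u'\|^2_{L^2(|z|=1)}<\infty,
\]
viewed as a real Hilbert space. We have $\sup_{|z|\le1}|u(z)|\le2\|u\|_E$ and $\|zu\|_E\le2\|u\|_E$. Given $r>0$, let $P$ be the projection of $E$ onto its closed ball of radius $r$, and $\Pi$ the projection of $\CC^k$ onto its closed ball of radius $3r$. Both are $1$-Lipschitz.

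Suppose $W$ is $\CC^k$-valued, holomorphic and bounded by $M$ on the ball of radius $4r$ around $y\in\CC^k$. Since $(W(y+u))'=DW(y+u)u'$, Cauchy's estimates for $DW$ and $D^2W$ show that
\begin{equation}\label{eq:nem}
u\mapsto W(y+Pu)\ \text{ is a bounded Lipschitz map of $E$ into $E$},
\end{equation}
with constants depending only on $M$, $r$ and $k$. The same estimates give continuous dependence on $y$.

\subsection{Series representation up to a stopping time}
\begin{theorem}\label{thm:local}
Let $Z$ be admissible, let $V$ and $f$ be continuous on $\RR^k$ and real analytic near $\xi$, and let $Y$ be a continuous solution of \eqref{eq:sve}. Then the $F_n$ have continuous modifications, and the following holds for some constant $M$.
\begin{itemize}
\item[(i)] There is a stopping time $\zeta$, almost surely positive, such that
\[
f(Y_t)=\sum_{n\ge0}F_n(t)\quad\text{and}\quad|F_n(t)|\le M2^{-n}\qquad\text{for all }t\le\zeta .
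\]
\item[(ii)] There is a finite, adapted, nondecreasing process $\Theta$ with $\Theta_{0+}=0$ such that almost surely, for all $t\le T$ and $N\ge0$,
\[
\sup_{s\le t}\Big|f(Y_s)-\sum_{n=0}^NF_n(s)\Big|\le\Big(2M+\sup_{s\le t}|f(Y_s)|\Big)\Theta_t^{N+1}.
\]
\item[(iii)] Under (G) with bounded $b,\nu$, we have $\PP(\Theta_t>C(g(t)+x\kappa_2(t)))\le e^{-x^2}$ for all $x\ge1$, and $\PP(\zeta\le t)\le\exp(-c/\kappa_2(t)^2)$ for all small $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $r,M$ such that $V$ and $f$ extend holomorphically to the complex ball of radius $4r$ around $\xi$ and are bounded there by $M$.

\emph{Step 1: the equation in $E$.} For rational $\lambda>0$, \eqref{eq:nem} and Proposition~\ref{prop:eq} provide a continuous $E$-valued solution of
\[
U^\lambda=I\big(\lambda z\,V(\xi+PU^\lambda)\big).
\]
Let $\zeta_\lambda=\inf\{t:\|U^\lambda_t\|_E\ge r\}$, with $\inf\varnothing=\infty$. Then $\zeta_\lambda>0$ almost surely. For a sliceable driver and $\lambda\le1$, \eqref{eq:apriori} gives $\|U^\lambda\|_{\cS}\le C\lambda$. By Proposition~\ref{prop:slice},
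\begin{equation}\label{eq:smalllambda}
\PP(\zeta_\lambda>T)\to1\qquad\text{as }\lambda\to0 .
\end{equation}

\emph{Step 2: real values of the parameter.} Fix $\eps\in[-\lambda,\lambda]$ and a continuous solution $Y^\eps$. The $\CC^k$-valued equation $y=I(\eps V(\xi+\Pi y))$ has Lipschitz coefficients. Point evaluations are bounded on $E$ and so commute with $I$. Hence $U^\lambda(\eps/\lambda)$ solves this equation up to $\zeta_\lambda$. So does $Y^\eps-\xi$, until its norm reaches $3r$. The two processes agree up to the smaller of these times. Since $|U^\lambda(\eps/\lambda)|\le2r$ up to $\zeta_\lambda$, continuity gives
\begin{equation}\label{eq:section}
Y^\eps_t=\xi+U^\lambda_t(\eps/\lambda),\qquad t\le\zeta_\lambda\wedge T .
\end{equation}

\emph{Step 3: the coefficients.} For $t\le\zeta_\lambda\wedge T$ we can write
\[
f\big(\xi+U^\lambda_t(\eps/\lambda)\big)=\sum_{n\ge0}\eps^n\Phi^\lambda_n(t),\qquad\eps\in\CC,\quad|\eps|<\lambda,
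\]
where $\Phi_n^\lambda$ is continuous and $|\Phi^\lambda_n|\le M\lambda^{-n}$. Replace $V,f$ by $C_c^\infty$ functions which agree with them on the real ball of radius $3r$ around $\xi$. This changes neither the $F_n$ nor the argument of Step 2, and the new equations have continuous solutions by Proposition~\ref{prop:eq}. Comparing the last display with \eqref{eq:scaling} as $\eps\to0$, first for the stopped drivers, we obtain $\Phi^\lambda_n(t)=F_n(t)$ almost surely on $\{t\le\zeta_\lambda\}$. By \eqref{eq:smalllambda}, the $\Phi^\lambda_n$ patch together to a continuous modification of $F_n$. For the original $V,f$ and each fixed $\eps\in(-\lambda,\lambda)$ we conclude that
\begin{equation}\label{eq:power}
|F_n(t)|\le M\lambda^{-n},\qquad f(Y^\eps_t)=\sum_{n\ge0}\eps^nF_n(t),\qquad t\le\zeta_\lambda\wedge T .
\end{equation}
This proves (i) with $\zeta=\zeta_2\wedge T$.

\emph{Step 4: the remainder.} Put $\Theta_t=\inf\{2/\lambda:\zeta_\lambda>t\}$, the infimum being over rational $\lambda>0$. It is finite by \eqref{eq:smalllambda}, and $\Theta_{0+}=0$ because every $\zeta_\lambda$ is positive. By \eqref{eq:power}, $|F_n(s)|\le M(\Theta_t/2)^n$ for $s\le t$. If $\Theta_t\le1$, then $\zeta_\lambda>t$ for some $\lambda>1$, so the remainder equals $\sum_{n>N}F_n(s)$ and is at most $M\Theta_t^{N+1}$. If $\Theta_t>1$, it is at most $|f(Y_s)|+2M\Theta_t^N$. This proves (ii).

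The integrand in Step 1 is bounded by $C\lambda$. Lemma~\ref{lem:tail} therefore gives $\PP(\zeta_\lambda\le t)\le e^{-x^2}$ whenever $x\ge1$ and $C\lambda(g(t)+x\kappa_2(t))<1$. This is the tail bound for $\Theta_t$. The bound for $\zeta$ follows with $\lambda=2$ and $x$ a small multiple of $1/\kappa_2(t)$, since $g(t)$ and $\kappa_2(t)$ tend to zero with $t$.
\end{proof}

\subsection{Series representation on the whole interval}
For $0<\eta<1$ let
\[
\phi_\eta(w)=\frac{\log(1-(1-\eta)w)}{\log\eta},
\]
and let $c_{N,n}(\eta)$ be the sum of the Taylor coefficients of $\phi_\eta^n$ up to order $N$. Since $\phi_\eta$ has nonnegative coefficients and $\phi_\eta(1)=1$, these numbers lie in $[0,1]$. In terms of unsigned Stirling numbers of the first kind,
\[
c_{N,n}(\eta)=\frac{n!}{|\log\eta|^n}\sum_{l=n}^N\genfrac{[}{]}{0pt}{}{l}{n}\frac{(1-\eta)^l}{l!}.
\]

\begin{theorem}\label{thm:global}
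Let $Z$ be admissible, let $V$ and $f$ be real analytic on $\RR^k$, and let $V$ be Lipschitz. Let $Y$ be the continuous solution of \eqref{eq:sve}. Almost surely there are $\delta>0$ and $M<\infty$ such that
\begin{equation}\label{eq:global}
\sup_{t\le T}\Big|f(Y_t)-\sum_{n=0}^Nc_{N,n}(\eta)F_n(t)\Big|\le\frac{2M}{\eta}\,e^{-\eta N/2}\qquad\text{for all }N\ge0,\quad0<\eta\le e^{-2/\delta}.
\end{equation}
In particular, let $a_N\ge0$ be any sequence with $a_N=o(N)$, and put $\eta_N=\frac12\wedge\frac{2a_N+4\log(N+1)}{N}$. Then the weights $c_{N,n}=c_{N,n}(\eta_N)$ satisfy \eqref{eq:globalintro} with error $o(e^{-a_N})$ almost surely.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:slice} we may assume that $Z$ is sliceable. We show that almost surely $\eps\mapsto f(Y^\eps_t)$ is holomorphic near $[0,1]$, uniformly in $t$.

\emph{Step 1: the real family is bounded.} For $\eps,\eps'\in[0,1]$, \eqref{eq:apriori} gives $\|Y^\eps\|_{\cS}\le C$. Applied to $\Psi(s,y)=\eps V(Y^{\eps'}_s+y)-\eps'V(Y_s^{\eps'})$, it gives $\|Y^\eps-Y^{\eps'}\|_{\cS}\le C|\eps-\eps'|$. By Kolmogorov's criterion we may take $Y^\eps_t$ jointly continuous. In particular $Y^*=\sup_{\eps\in[0,1],\,t\le T}|Y^\eps_t|$ is finite.

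\emph{Step 2: extension to small discs.} Fix an integer $R>|\xi|$ and let $\tau=\inf\{t:\sup_\eps|Y^\eps_t|\ge R\}\wedge T$. Choose $r,M$ such that $V$ and $f$ are holomorphic and bounded by $M$ on the complex $4r$-neighbourhood of the real ball of radius $R$. For $n\ge1$ and $0\le j\le n$, put $\eps_j=j/n$ and solve $U^j=I(\Psi^j(\cdot,U^j))$ in $E$, where
\[
\Psi^j(s,u)=\one_{(0,\tau]}(s)\Big[\Big(\eps_j+\frac zn\Big)V(Y_s^{\eps_j}+Pu)-\eps_jV(Y_s^{\eps_j})\Big].
\]
By \eqref{eq:nem} the Lipschitz constant of $\Psi^j$ is bounded independently of $j$ and $n$, while $\|\Psi^j(s,0)\|\le C_R/n$. Hence $\|U^j\|_{\cS}\le C_R/n$. By Chebyshev's inequality and a union bound over $j$, the event
\[
\Omega_{R,n}=\{Y^*<R\}\cap\Big\{\max_{j}\sup_{t\le T}\|U^j_t\|_E<r\Big\}
\]
has probability at least $\PP(Y^*<R)-C_R/n$. The union of these events over $R$ and $n$ thus has probability one.

\emph{Step 3: gluing.} Let $\eps\in[0,1]$ be rational with $|\eps-\eps_j|<1/n$. We argue as for \eqref{eq:section}, now with the equation
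\[
y=I\big(\one_{(0,\tau]}[\eps V(Y^{\eps_j}+\Pi y)-\eps_jV(Y^{\eps_j})]\big).
\]
This shows that $Y^\eps=Y^{\eps_j}+U^j(n(\eps-\eps_j))$ until $\tau$ or until $\|U^j\|_E$ reaches $r$, and so on all of $[0,T]$ on $\Omega_{R,n}$. On this event, and for each $t$, the functions
\[
\eps\mapsto f\big(Y^{\eps_j}_t+U^j_t(n(\eps-\eps_j))\big)
\]
are holomorphic and bounded by $M$ on the open discs of radius $1/n$ around $\eps_j$. Only neighbouring discs intersect, and the two functions agree on the rational points between their centres. They therefore define one holomorphic function $\Phi_t$ on the open $\delta$-neighbourhood of $[0,1]$, where $\delta=1/(2n)$. It satisfies $|\Phi_t|\le M$ and $\Phi_t(1)=f(Y_t)$. By \eqref{eq:smalllambda} and \eqref{eq:power}, its Taylor coefficients at zero are $F_0(t),F_1(t),\dots$.

\emph{Step 4: summation.} If $|w|\le e^{\eta/2}$, then $|(1-\eta)w|\le e^{-\eta/2}\le1-\eta/3$. So $1-(1-\eta)w$ has positive real part and modulus in $[\eta/3,2]$. The distance of $\phi_\eta(w)$ from $[0,1]$ is then at most
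\[
\frac{(\log^23+\pi^2/4)^{1/2}}{|\log\eta|}<\frac{2}{|\log\eta|}\le\delta .
\]
Thus $\Phi_t\circ\phi_\eta$ is holomorphic near the disc $|w|\le e^{\eta/2}$, and its $l$-th Taylor coefficient is bounded by $Me^{-\eta l/2}$. Its value at $w=1$ is $f(Y_t)$, and its Taylor polynomial of order $N$ at $w=1$ is the sum in \eqref{eq:global}. The difference is at most $Me^{-\eta N/2}/(e^{\eta/2}-1)$, which proves \eqref{eq:global}. Finally $\eta_N\to0$, and for large $N$ the bound with $\eta=\eta_N$ is at most $2Me^{-a_N}/N$.
\end{proof}

\subsection{Remainders for arbitrary kernels and expected expansions}
At a fixed time the remainder can be estimated without any admissibility assumption. Write $\boldsymbol\mu^{\ba}_{0,t}=\EE[\bZ^{\ba}_{0,t}]$.

\begin{theorem}\label{thm:Lp}
Let $b,\nu$ be bounded, let $V$ and $f$ be bounded, Borel and real analytic near $\xi$, and let $Y$ be a progressively measurable solution of \eqref{eq:sve}. There is a constant $C$ such that for all $t\le T$, $N\ge0$ and $p\ge2$,
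\begin{equation}\label{eq:Lp}
\Big\|f(Y_t)-\sum_{n=0}^NF_n(t)\Big\|_p\le C^{N+1}\Big(\kappa_1(t)+\sqrt{p(N+1)}\,\kappa_2(t)\Big)^{N+1}.
\end{equation}
Consequently there is $c>0$ such that, if $\kappa_1(t)\le c$ and $(N+1)\kappa_2(t)^2\le c$, then
\[
\Big|\EE[f(Y_t)]-f(\xi)-\sum_{1\le|\ba|\le N}\bV^{\ba}(f)(\xi)\,\boldsymbol\mu^{\ba}_{0,t}\Big|\le e^{-(N+1)}.
\]
\end{theorem}

\begin{proof}
For $W\in\{V,f\}$ let $W_j=D^jW(\xi)/j!$, a linear map on $(\RR^k)^{\otimes j}$. There is $A\ge1$ such that
\[
|W_j|\le A^{j+1},\qquad\Big|W(\xi+y)-\sum_{j<n}W_j(y^{\otimes j})\Big|\le A^{n+1}|y|^n\qquad\text{for all }j,n\ge0,\ y\in\RR^k .
\]
For small $y$ this follows from Cauchy's estimates, and for the other $y$ from the boundedness of $W$. Put $U=Y-\xi$ and define recursively
\[
W_{[0]}=W(\xi),\qquad U_{n+1}=I(V_{[n]}),\qquad W_{[n]}=\sum_{j=1}^n\ \sum_{n_1+\dots+n_j=n}W_j(U_{n_1}\otimes\dots\otimes U_{n_j}),
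\]
where all $n_i\ge1$. The tails $\bar U_n=U-\sum_{1\le l<n}U_l$ and $\bar W_{[n]}=W(Y)-\sum_{l<n}W_{[l]}$ satisfy $\bar U_{n+1}=I(\bar V_{[n]})$. Let $X_n=|U_n|\vee|\bar U_n|$.

For $j\le n$ put $D_{j,n}=U^{\otimes j}-\sum_{n_1+\dots+n_j<n}U_{n_1}\otimes\dots\otimes U_{n_j}$. Then $D_{1,n}=\bar U_n$, and for $j\ge2$
\[
D_{j,n}=\sum_{l=1}^{n-j}U_l\otimes D_{j-1,n-l}+\bar U_{n-j+1}\otimes D_{j-1,j-1}.
\]
By induction, $|D_{j,n}|\le\sum_{n_1+\dots+n_j=n}X_{n_1}\cdots X_{n_j}$. Now $\bar W_{[n]}$ is the sum of $\sum_{1\le j<n}W_j(D_{j,n})$ and a Taylor remainder bounded by $A^{n+1}X_1^n$. Therefore
\begin{equation}\label{eq:majorant}
|W_{[n]}|\vee|\bar W_{[n]}|\le\sum_{j=1}^nA^{j+1}\sum_{n_1+\dots+n_j=n}X_{n_1}\cdots X_{n_j},\qquad n\ge1,
\end{equation}
and the left side is at most $A$ for $n=0$.

Let $q=p(N+1)$. The BDG constant in $L^q$ is $O(\sqrt q)$ \cite{CK}. Hence, for $2\le q'\le q$,
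\[
\sup_{s\le t}\|I(H)_s\|_{q'}\le\lambda\sup_{s\le t}\|H_s\|_{q'},\qquad\lambda=C\big(\kappa_1(t)+\sqrt q\,\kappa_2(t)\big).
\]
Let $\alpha(z)=\sum_{n\ge1}\alpha_nz^n$ be the power series solving $\alpha=2Az/(1-A\alpha)$. It is analytic at zero, so $\alpha_n\le C^n$. Its coefficients satisfy $\alpha_1=2A$ and $\alpha_{n+1}=2\sum_jA^{j+1}\sum_{n_1+\dots+n_j=n}\alpha_{n_1}\cdots\alpha_{n_j}$. By \eqref{eq:majorant}, H\"older's inequality and induction,
\[
\sup_{s\le t}\|X_n(s)\|_{q/n}\le\alpha_n\lambda^n,\qquad1\le n\le N+1 .
\]
A last application of \eqref{eq:majorant} gives $\|\bar f_{[N+1]}(t)\|_p\le\alpha_{N+2}\lambda^{N+1}$.

It remains to see that $f_{[n]}=F_n$. Both depend only on derivatives at $\xi$, so we may take $V,f\in C_c^\infty$, unchanged near $\xi$. For small $\eps$, Picard iteration in the norm $\sup_t\|\cdot\|_2$ produces $Y^\eps$. The bound just proved, applied to the driver $\eps Z$, gives \eqref{eq:scaling} with $f_{[n]}$ in place of $F_n$. So the two coincide, and \eqref{eq:Lp} follows. The last assertion is the case $p=2$.
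\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

\subsection{The condition on the kernel}
For a Gaussian driver and constant vector fields $V_i=e_i$, the solution is $\xi+Z^t_t$. So $G$ must be continuous for \eqref{eq:sve} to have continuous solutions, whatever the form of the kernel. For convolution kernels much more is true: without continuity the series diverges at every fixed time.

\begin{theorem}\label{thm:iff}
Let $Z$ be Gaussian, and suppose that $K_1(t,s)$ and $K_2(t,s)$ depend only on $t-s$. Consider all real analytic data $(V,f)$, in all dimensions, with $V\in C_b^\infty$ and with $f$ having bounded derivatives of all positive orders. The following are equivalent.
\begin{itemize}
\item[(i)] $G$ has a continuous modification on $[0,t_0]$ for some $t_0>0$.
\item[(ii)] For all data, $\sum_nF_n(t)$ converges uniformly to $f(Y_t)$ up to an almost surely positive stopping time.
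\item[(iii)] For all data there is $t>0$ with $\PP(\limsup_n|F_n(t)|^{1/n}<\infty)>0$.
\end{itemize}
\end{theorem}

The proof uses the following variant of Belyaev's alternative, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:unbounded}
Let $K\in L^2([0,T];\RR^d)$, and suppose that $G_t=\int_0^tK(t-s)\cdot\dd B_s$ has no continuous modification on any interval $[0,t_0]$. If $S\subset[0,T]$ has positive measure, then $\operatorname{ess\,sup}_{s\in S}|G_s|=\infty$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Under (i) the driver satisfies (G) on $[0,t_0]$, so (ii) follows from Proposition~\ref{prop:eq} and Theorem~\ref{thm:local}. Clearly (ii) implies (iii).

Suppose that (i) fails. Then it fails for some component $i$. We write $G$ for this component and $K(t-s)$ for the $i$-th row of $K_2$. The function $K$ does not vanish almost everywhere on any interval $[0,h]$. Hence $G_s-G_{s'}$ has a density for $s\ne s'$, its variance being at least $\int_0^{|s-s'|}|K|^2$. Take
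\[
k=2,\qquad\xi=0,\qquad V_i(y_1,y_2)=\big(1,\psi(y_1)\big),\qquad\psi(x)=\frac{1+x}{1+x^2},\qquad f(y_1,y_2)=y_2,
\]
and let the other vector fields vanish. Fix $t>0$ and put
\[
\sm[\chi]=\int_0^t\chi(G_s)K(t-s)\cdot\dd B_s,\qquad\sm_n=\sm[x\mapsto x^n].
\]
Then $f(Y^\eps_t)=\eps\,\sm[\psi(\eps\,\cdot)]$. All Taylor coefficients of $\psi$ equal $\pm1$, so \eqref{eq:scaling} gives $F_{n+1}(t)=\pm\sm_n$. It suffices to show that for every $R\in\NN$ the event $A=\{|\sm_n|\le R^{n+1}\text{ for all }n\}$ is null.

\emph{Step 1: on $A$, the functional $\sm$ is supported in $[-R,R]$.} We have $\|\sm_n\|_2\le C^{n+1}n^{n/2}$. Hence $\Xi(\theta)=\sum_n(\ii\theta)^n\sm_n/n!$ is almost surely entire, and $\Xi(\theta)=\sm[e^{\ii\theta\cdot}]$ almost surely for each real $\theta$. In particular $\|\Xi(\theta)\|_2\le\|K\|_{L^2}$ on $\RR$, so $(\Xi(\theta)-\Xi(0))/\theta$ belongs to $L^2(\RR)$ almost surely. On $A$ we have $|\Xi(\theta)|\le Re^{R|\theta|}$ for all $\theta\in\CC$. The Paley--Wiener theorem gives
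\[
\Xi(\theta)=\Xi(0)+\theta\int_{-R}^Re^{\ii\theta x}\varphi(x)\dd x
\]
with a random $\varphi\in L^2[-R,R]$. For a Schwartz function $\chi$, Fourier inversion and the stochastic Fubini theorem yield, almost surely on $A$,
\[
\sm[\chi]=\frac1{2\pi}\int\hat\chi(\theta)\Xi(\theta)\dd\theta=\Xi(0)\chi(0)-\ii\int_{-R}^R\chi'(x)\varphi(x)\dd x .
\]
This vanishes if $\chi=0$ on $[-R,R]$.

\emph{Step 2: oscillating test functions.} Fix a real Schwartz function $\chi$ whose zero set is exactly $[-R,R]$, and consider the martingales
\[
L^\theta_u=\int_0^u\chi(G_s)\cos(\theta G_s)K(t-s)\cdot\dd B_s,\qquad u\le t .
\]
By Step 1, $L^\theta_t=0$ almost surely on $A$. For $h\in L^1[0,t]$ and bounded Borel $\chi_0$,
\[
\EE\Big|\int_0^th(s)\chi_0(G_s)e^{\ii\theta G_s}\dd s\Big|^2=\iint h(s)h(s')\,\EE\big[\chi_0(G_s)\chi_0(G_{s'})e^{\ii\theta(G_s-G_{s'})}\big]\dd s\dd s'.
\]
This tends to zero as $\theta\to\infty$, by the Riemann--Lebesgue lemma and dominated convergence. Let $B^h=\int_0^\cdot h\cdot\dd B$ for $h\in L^2([0,t];\RR^d)$. It follows that, boundedly and in probability,
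\[
[L^\theta,B^h]_t\to0,\qquad[L^\theta]_t\to Q:=\frac12\int_0^t\chi(G_s)^2|K(t-s)|^2\dd s .
\]
Lemma~\ref{lem:unbounded}, with $S=\{s\le t:K(t-s)\ne0\}$, shows that $Q>0$ almost surely.

\emph{Step 3: conclusion.} For a martingale $L$ with bounded bracket, $\cE(L)=\exp(\ii L_t+\frac12[L]_t)$ is bounded and has mean one. Since
\[
\cE(L^\theta)\,\cE(B^h)=\cE(L^\theta+B^h)\exp(-[L^\theta,B^h]_t),
\]
we get $\EE[\cE(L^\theta)\cE(B^h)]\to1=\EE[\cE(B^h)]$. The variables $\cE(B^h)$ are total in $L^2(\sigma(B_s:s\le t))$, and the $\cE(L^\theta)$ are uniformly bounded. Therefore $\EE[\cE(L^\theta)\one_A]\to\PP(A)$. On $A$, however, $\cE(L^\theta)=\exp(\frac12[L^\theta]_t)\to e^{Q/2}$. Hence $\EE[(e^{Q/2}-1)\one_A]=0$, and $\PP(A)=0$.
\end{proof}

\subsection{The grouping and the rates}
The remaining examples use the scalar equation with $\xi=0$, $V_i\equiv1$ for one index $i$, and all other vector fields zero. Then $Y_t=Z^{t,i}_t$ and $F_n(t)=f^{(n)}(0)Y_t^n/n!$. We first show that grouping by weight cannot be replaced by grouping by length.

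\begin{proposition}\label{prop:length}
Let $Z$ be Gaussian, let $v=\operatorname{Var}(Z^{t,i}_t)>0$, and take $f(y)=1/(1+y^2)$. Almost surely, as $n\to\infty$,
\[
\sum_{\ba\in\Lambda^n}\bV^{\ba}(f)(0)\,\bZ^{\ba}_{0,t}\sim\frac{(2n)!}{n!}\Big(-\frac v2\Big)^ne^{1/(2v)}\cos(Y_t/v).
\]
In particular, the partial sums in \eqref{eq:finite} diverge almost surely.
\end{proposition}

\begin{proof}
Only words in the letters $i$ and $[i,i]$, with $\sigma\equiv n+1$, contribute. Define $h_j$ by $\sum_jh_jx^j=\exp(xY_t-x^2v/2)$. The stochastic exponential of $xZ^{t,i}+y[Z^{t,i}]$ at time $t$ is $\exp(xY_t-x^2v/2+yv)$. So the iterated integrals of length $n$ with exactly $j$ letters $i$ add up to $h_jv^{n-j}/(n-j)!$. Each has coefficient $2^{j-n}f^{(2n-j)}(0)$, and $f^{(l)}(0)=l!\operatorname{Re}\ii^l$. The sum in question therefore equals
\[
\frac{(2n)!}{n!}\Big(-\frac v2\Big)^n\operatorname{Re}\sum_{j=0}^nh_j\Big(-\frac{2\ii}v\Big)^j\prod_{l=0}^{j-1}\frac{n-l}{2n-l}.
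\]
The product is at most $2^{-j}$ and converges to $2^{-j}$. By dominated convergence the real part tends to $\operatorname{Re}\exp(-\ii Y_t/v+1/(2v))$, which is almost surely nonzero.
\end{proof}

\begin{remark}\label{rem:sharp}
The same example shows that Theorem~\ref{thm:local}(iii) and Theorem~\ref{thm:Lp} are sharp up to constants whenever $v$ is comparable to $\kappa_2(t)^2$. Assume $v\le1$. The series $\sum_nF_n(t)$ diverges on $\{|Y_t|\ge1\}$, which has probability at least $e^{-C/v}$. The remainders of orders $2n-2$ and $2n-1$ both equal $(-1)^nY_t^{2n}/(1+Y_t^2)$. So every truncation of the expected series has error at least $\frac12e^{-C/v}$. If $npv\le1$, restricting to the event $npv\le Y_t^2\le4npv$ shows that this remainder has $L^p$ norm at least $(cnpv)^n$.
\end{remark}

Next we show that the condition $a_N=o(N)$ in Theorem~\ref{thm:global} cannot be improved by any choice of weights, for any nontrivial driver.

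\begin{proposition}\label{prop:rate}
Let $Z$ be admissible and let $(c_{N,n})_{0\le n\le N}$ be arbitrary real numbers. Almost surely on $\{Y\not\equiv0\}$, there is $R\in\NN$ such that the real or the imaginary part $f$ of $y\mapsto(1-\ii Ry)^{-1}$ satisfies
\[
\limsup_{N\to\infty}\ \sup_{t\le T}\Big|f(Y_t)-\sum_{n=0}^Nc_{N,n}F_n(t)\Big|^{1/N}\ge1 .
\]
\end{proposition}

\begin{proof}
The polynomial $Q_N(z)=1-(1-z)\sum_nc_{N,n}z^n$ has degree at most $N+1$, and $Q_N(1)=1$. The error for $(1-\ii Ry)^{-1}$ is $Q_N(\ii RY_t)/(1-\ii RY_t)$. Fix a path of $Y$ that takes a value $x\ne0$, and let $J$ be the segment from $0$ to $\ii x$. If the assertion fails for this path, then for each $R\in\NN$ there is $c_R>0$ with $|Q_N|\le e^{-c_RN}$ on $RJ$ for all large $N$. By Bernstein's growth inequality for polynomials bounded on a segment, $|Q_N|\le7^{N+1}$ on the disc $|z|\le R|x|$. For $R|x|>1$, let $h_R$ be the harmonic measure of the outer circle, seen from $z=1$, in this disc slit along $J$. The two constants theorem gives
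\[
0=\log|Q_N(1)|\le-(1-h_R)c_1N+h_R(N+1)\log7
\]
for large $N$. Since $h_R\to0$ as $R\to\infty$, this is a contradiction.
\end{proof}

\subsection{Case study: fractional and logarithmic kernels}
Let $b,\nu$ be bounded and let the kernels be constant matrices times $(t-s)^{H-1/2}$, with any $H>0$. Then (G) holds on every interval, and by scaling $g(t)+\kappa_2(t)\le Ct^H$ for $t\le1$. Hence $t^{-H}\Theta_t$ has Gaussian tails uniformly in $t\le1$, and $\PP(\zeta\le t)\le\exp(-ct^{-2H})$ for small $t$. Truncating the expected series at $N\approx ct^{-2H}$ leaves an error of order $\exp(-ct^{-2H})$. These statements require analyticity only near $\xi$. They apply, for instance, to the fractional Wright--Fisher equation of \cite[Section 4.1]{CHPP} with $\xi\in(0,1)$ and any $f\in C[0,1]$ that is analytic near $\xi$.

For a scalar, nonnegative, nonincreasing convolution kernel $K$, the inequality $(K(x)-K(x+h))^2\le K(x)^2-K(x+h)^2$ gives
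\[
\int_0^hK^2\le\EE|G_{s+h}-G_s|^2\le2\int_0^hK^2 .
\]
By comparison with a stationary process and the Dudley--Fernique theorem \cite[Chapter 13]{LT}, condition (i) of Theorem~\ref{thm:iff} then reads
\[
\int_{0+}\frac{\|K\|_{L^2[0,h]}}{h\sqrt{\log(1/h)}}\dd h<\infty .
\]
The kernel $K(u)=u^{-1/2}(\log(1/u))^{-\beta}$, for $u$ near zero, is square integrable when $\beta>1/2$. Its stochastic Taylor series converge for all analytic data exactly when $\beta>1$, although $G$ is not H\"older continuous for any $\beta$.

\begin{remark}
Theorem~\ref{thm:global} requires analyticity on all of $\RR^k$, so it does not cover square root coefficients. Divergence at fixed times is proved only for convolution kernels. We have not tried to find the best constants in the exponential bounds.
\end{remark}

\appendix
\section{Technical proofs}\label{app}
In this appendix $E$ is again an arbitrary separable Hilbert space.

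\begin{lemma}\label{lem:chain}
Let $(k_t)_{t\in D}$ be a countable family in $L^2[0,T]$, and put $\mathsf g=\EE\sup_t|\int k_t\dd B^1|$ and $\mathsf s=\sup_t\|k_t\|_{L^2}$. Let $\Phi$ be predictable and $E^d$-valued with $|\Phi|\le1$, and set $L_t=\int_0^Tk_t(s)\Phi_s\cdot\dd B_s$. With a universal constant $C$,
\[
\PP\Big(\sup_{t\in D}|L_t|>C(\mathsf g+x\mathsf s)\Big)\le e^{-x^2},\qquad x\ge1 .
\]
If $\Phi$ vanishes up to a stopping time $S$, the same holds conditionally on $\mathcal F_S$. Moreover $\mathsf s\le\sqrt{\pi/2}\,\mathsf g$.
\end{lemma}

\begin{proof}
A continuous $E$-valued martingale $X$ with $X_0=0$ and scalar quadratic variation at most $v$ satisfies $\PP(|X_T|>y)\le2e^{-y^2/(2v)}$. This follows from It\^o's formula for $\cosh(\lambda|X|)$; see \cite{Pin}. The bound holds conditionally on $\mathcal F_S$ if $X$ vanishes up to $S$, and it is the only property of $L$ that we use.

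We may assume that $D$ is finite. The majorizing measure theorem \cite{Tal} states that there are sets $D_n\subset D$ with $|D_n|\le2^{2^n}$ and
\[
\sup_t\sum_{n\ge0}2^{n/2}\min_{t'\in D_n}\|k_t-k_{t'}\|_{L^2}\le C\mathsf g .
\]
We can take $D_n=D$ for large $n$. Choose $l$ with $2^l\le x^2<2^{l+1}$. Outside an event of probability at most $\sum_{n\ge l}2e^{-6\cdot2^n}\le e^{-x^2}$, we have $|L_t|\le4\cdot2^{l/2}\mathsf s$ for all $t\in D_l$, and
\[
|L_t-L_{t'}|\le4\cdot2^{n/2}\|k_t-k_{t'}\|_{L^2}\qquad\text{for all }n>l,\ t\in D_n,\ t'\in D_{n-1}.
\]
Summing along the nearest points to $t$ in $D_l,D_{l+1},\dots$ gives $|L_t|\le4x\mathsf s+C\mathsf g$. The last assertion is the formula for the mean of the modulus of a Gaussian variable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
The drift part of $I(H)$ is continuous, and it is bounded by $C\kappa_1(t)$ on $[0,t]$. The martingale part is a sum of $md$ processes $L_t=\int K_2^{ij}(t,s)\Phi_s\cdot\dd B_s$ with bounded $\Phi$.

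For an interval $J$, the process $G^{ij,J}_t=\int_JK_2^{ij}(t,s)\dd B^j_s$ is the conditional expectation of $G^i$ given the increments of $B^j$ on $J$. Let $\pi_n$ denote linear interpolation in $t$ on the grid $lT/n$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\EE\sup_{s\le t}|G^{ij,J}_s|\le\EE\sup_{s\le t}|G_s|,\qquad\EE\sup|G^{ij,J}-\pi_nG^{ij,J}|\le\EE\sup|G-\pi_nG|=:\delta_n .
\end{equation}
As $G$ is continuous and Gaussian, $\EE\sup|G|<\infty$ and $\delta_n\to0$. Apply Lemma~\ref{lem:chain} to the kernel $K_2^{ij}-\pi_nK_2^{ij}$, with $t$ in a countable dense set. It shows that $L-\pi_nL\to0$ in probability, uniformly on this set. Since $t\mapsto L_t$ is continuous in $L^2$, it has a continuous modification. The tail bound follows from Lemma~\ref{lem:chain} applied to $K_2^{ij}$, the first inequality in \eqref{eq:jensen}, and a union bound over $i,j$.
\end{proof}

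\begin{proof}[Proof of Proposition~\ref{prop:slice}]
We first show that after localization there is $q>2$ with the following property. For every $\epsilon>0$ there are stopping times $0=T_0\le\dots\le T_J=T$ such that $I(H\one_{(T_{j-1},T_j]})$ has a continuous modification and
\begin{equation}\label{eq:bounded}
\EE\sup_t\big|I(H\one_{(T_{j-1},T_j]})_t\big|^q\le\epsilon^q\,\PP(S<T),
\end{equation}
whenever $H$ is predictable, $|H|\le1$, and $H$ vanishes up to the stopping time $S$.

\emph{Step 1: case (G).} Stop so that $b,\nu$ are bounded. For an interval $J'$, \eqref{eq:jensen} gives
\[
\EE\sup|G^{ij,J'}|\le\delta_n+\sum_{l=0}^n\|K_2(lT/n,\cdot)\|_{L^2(J')}.
\]
So the left side tends to zero with the length of $J'$, uniformly in its position. The same holds for $\sup_t\|K_1(t,\cdot)\|_{L^1(J')}$, because the functions $K_1(t,\cdot)$ form a compact subset of $L^1$. The conditional form of Lemma~\ref{lem:chain} now gives \eqref{eq:bounded} with $q=4$ for every sufficiently fine deterministic partition.

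\emph{Step 2: case (H).} Let $\gamma=\beta/2$ and $q>2/\beta$. Let $\Gamma^{t,t'}_u$ be the sum of the $q$-th power of the variation of the drift of $Z^t-Z^{t'}$ on $[0,u]$ and the $(q/2)$-th power of its quadratic variation there. The process
\[
A_u=\iint_{[0,T]^2}\Gamma^{t,t'}_u\,|t-t'|^{-1-\gamma q}\dd t\dd t'
\]
satisfies $\EE A_T<\infty$ by (H), and it is continuous, adapted and nondecreasing. Stop the driver when $A$ reaches $n$. For the stopped driver and $j\ge1$, let $T_j=\inf\{u:A_u\ge j\epsilon'\}\wedge T$. Then $T_J=T$ once $J\epsilon'>n$. Write $X=I(H\one_{(T_{j-1},T_j]})$. By BDG and the inequality $(x-y)^p\le x^p-y^p$ for $x\ge y\ge0$ and $p\ge1$,
\[
\EE|X_t-X_{t'}|^q\le C\,\EE\big[\one_{\{S<T\}}(\Gamma^{t,t'}_{T_j}-\Gamma^{t,t'}_{T_{j-1}})\big].
\]
Kolmogorov's criterion gives a continuous modification. Since $\gamma q>1$ and $X_0=0$, the Garsia--Rodemich--Rumsey inequality yields
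\[
\EE\sup|X|^q\le C\iint\frac{\EE|X_t-X_{t'}|^q}{|t-t'|^{1+\gamma q}}\dd t\dd t'\le C\epsilon'\,\PP(S<T).
\]
This is \eqref{eq:bounded} for small $\epsilon'$.

\emph{Step 3: unbounded integrands.} Let $H\in\cS(E^m)$. For $l\in\mathbb Z$ put $\tau_l=\inf\{s>0:|H_s|>2^l\}\wedge T$. By left-continuity, $|H|\le2^l$ on $(0,\tau_l]$, and $H=\sum_lH\one_{(\tau_{l-1},\tau_l]}$ on $(0,T]$. Let
\[
X_l=\sup_t\big|I(H\one_{(\tau_{l-1},\tau_l]}\one_{(T_{j-1},T_j]})_t\big|,\qquad p_l=\PP(\tau_{l-1}<T),\qquad w_l=4^lp_l .
\]
Then $\sum_lw_l\le C\|H\|_{\cS}^2$. The variable $X_l$ vanishes outside $\{\tau_{l-1}<T\}$, and $\|X_l\|_q\le\epsilon2^lp_l^{1/q}$ by \eqref{eq:bounded}. For $l'\le l$, H\"older's inequality gives
\[
\EE[X_{l'}X_l]\le\|X_{l'}\|_q\|X_l\|_q\,p_l^{1-2/q}\le\epsilon^2\,2^{-(l-l')(1-2/q)}\,w_{l'}^{1/q}w_l^{1-1/q}.
\]
The last two factors have product at most $w_{l'}+w_l$. Since $q>2$, summation gives $\|\sum_lX_l\|_2\le C_q\epsilon\|H\|_{\cS}$. The continuous modifications therefore add up uniformly. By dominated convergence for stochastic integrals, their sum is a modification of $I(H\one_{(T_{j-1},T_j]})$.
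\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
Let $Z$ be sliceable, and choose the times $T_j$ for $\epsilon=1/(4L)$. The norm
\[
\|H\|_*=\sum_{j=1}^J2^{-j}\|H\one_{(0,T_j]}\|_{\cS}
\]
is equivalent to $\|\cdot\|_{\cS}$. On $(0,T_j]$ we have $I(H)=\sum_{l\le j}I(H\one_{(T_{l-1},T_l]})$. Hence
\[
\|I(H)\|_*\le\epsilon\sum_{l}\|H\one_{(0,T_l]}\|_{\cS}\sum_{j\ge l}2^{-j}\le\frac1{2L}\|H\|_* .
\]
So $U\mapsto I(\Psi(\cdot,U))$ is a contraction with constant $1/2$ on the continuous processes in $\cS(E)$. This gives existence and \eqref{eq:apriori}.

Let $U'$ solve the equation up to a stopping time $S$. By further stopping we may assume that $U$ and $U'$ are bounded on $[0,S]$. The process $\Delta=(U-U')\one_{(0,S]}$ satisfies
\[
|\Delta|\le\big|I\big((\Psi(\cdot,U)-\Psi(\cdot,U'))\one_{(0,S]}\big)\big|.
\]
Thus $\|\Delta\|_*\le\frac12\|\Delta\|_*$, and $\Delta=0$. For an admissible driver, this uniqueness lets us patch together the solutions for the stopped drivers of Proposition~\ref{prop:slice}.
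\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unbounded}]
We use the following facts on centred Gaussian processes. A supremum over a countable set that is finite with positive probability has finite mean. If the increments of one process are dominated in $L^2$ by those of another, then boundedness and continuity pass from the second to the first (Sudakov--Fernique and Marcus--Shepp; see \cite[Chapter 3]{LT}). A separable, $L^2$-continuous, stationary process on $\RR$ is either almost surely continuous or almost surely unbounded on every interval \cite{Bel}.

Suppose that the essential supremum is finite with positive probability. Shrinking $S$, we may assume that $S\subset[2t_0,T]$ for some $t_0>0$, and that all points of $S$ are density points. For $s\in S$, the variable $G_s$ is the $L^2$ limit of the averages of $G$ over $S\cap[s-h,s+h]$. So $|G_s|\le\operatorname{ess\,sup}_S|G|$ almost surely. Hence $G$ is almost surely bounded on a countable dense subset $S_0$ of $S$.

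Extend $K$ by zero. Let $\vartheta:\RR\to[0,1]$ be Lipschitz, equal to one on $(-\infty,t_0]$ and zero on $[2t_0,\infty)$. Let $\tilde G$ be the stationary Gaussian moving average with kernel $\vartheta K$, and put
\[
\rho(h)=\|\tilde G_h-\tilde G_0\|_2=\|(\vartheta K)(\cdot+h)-\vartheta K\|_{L^2(\RR)} .
\]
For $h\ge0$ and $s+h\le T$ we have $\|G_{s+h}-G_s\|_2=\|K(\cdot+h)-K\|_{L^2(-\infty,s)}$. Therefore
\[
\|G_{s+h}-G_s\|_2\le\rho(h)\quad\text{if }s+h\le t_0,\qquad\rho(h)\le\|G_{s+h}-G_s\|_2+Ch\quad\text{if }s\ge2t_0 .
\]
Let $\mathsf n$ be an independent standard Gaussian variable. By the second inequality and comparison with $\sqrt2(G_s+Cs\,\mathsf n)$, the process $\tilde G$ is bounded on $S_0$.

Next, $\rho$ is even and subadditive. So the increments of $(s,s')\mapsto\tilde G_{s-s'}$ are dominated by those of $\sqrt2(\tilde G_s+\tilde G'_{s'})$, where $\tilde G'$ is an independent copy. Thus $\tilde G$ is bounded on $S_0-S_0$. By Steinhaus' theorem the closure of this set contains an interval, so $\tilde G$ has a continuous modification. The first inequality then shows that $G$ has a continuous modification on $[0,t_0]$, which is a contradiction.
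\end{proof}

\end{document}
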